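# Single-file diffusion in a bi-stable potential: duration, loss and re-entrance of tagged-particle memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the height $U_b$ of an energy barrier controls the memory of a tagged particle in a single file of $N$ Brownian particles. Lapolla and Godec found numerically, for the outermost particle of a short file, that a higher barrier gives stronger memory effects. We show that the duration and the strength of memory obey different laws. In their model, for every $N\ge2$ and every tag, the decay time of the memory kernel lies within a factor of three of the relaxation time. For long files we derive the autocorrelation function in an arbitrary potential, with an error bound that is uniform in time and allows arbitrarily high barriers. The strength of memory increases with $U_b$ at the edge of the file, but is *re-entrant* at its center. There the ratio of correlation time to relaxation time passes from $\pi^2/12$ through $1$ to $\ln2$. Raising the barrier first makes the central particle asymptotically Markovian, and memory returns at $U_b\simeq\frac12\ln N$. We obtain the complete crossover and show that the same threshold holds in smooth double wells.

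## I. Introduction

The theory of activated barrier crossing, going back to Kramers [1,2], is most complete when the observed coordinate is Markovian. Eliminating unobserved degrees of freedom generally produces memory [3], which is often modeled by a prescribed friction kernel [4]. Simulations show, however, that the kernel can itself depend on the external potential [5].

In single-file diffusion this dependence can be studied microscopically. Identical non-crossing Brownian particles are equivalent to sorted independent ones [6], which leads to exact propagators [7–9]. For a *fixed* potential and $N\to\infty$, Barkai and Silbey [10] obtained a Gaussian law for the central particle. Related limit theorems hold for quantiles of independent processes [11,12]. For static samples it is also known that a quantile need not be Gaussian where the density vanishes [13,14]. These results do not describe the dynamics when the barrier height and the particle number are both large.

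The closest work is that of Lapolla and Godec [15], who solved the single file with a square barrier by the Bethe ansatz. They evaluated the resulting series numerically for the first or last particle of short files, with $N=5$ for the memory kernel. They concluded that at fixed $N$ memory effects grow with the barrier height.

Here we prove a quantitative form of this conclusion for the *duration* of memory, for all $N\ge2$ and all tags. For the *strength* of memory in long files, we show that it holds at the edge and fails at the center.

Sec. II defines the model. Sec. III bounds the memory time. Sec. IV derives the autocorrelation function of a long file, and Sec. V determines the strength of memory. Technical estimates are given in the Appendix.

## II. Theory

We consider $N$ non-crossing overdamped point particles at equilibrium in $[-\pi,\pi]$, with reflecting walls and $D=k_{\rm B}T=1$. The potential $U$ is bounded and piecewise smooth. The main example is the square barrier of Ref. [15],

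$$
U(x)=\begin{cases}U_b,&|x|\le\pi/2,\\0,&\pi/2<|x|\le\pi,\end{cases}\qquad \varepsilon\equiv e^{-U_b}\in(0,1].\tag{1}
$$

Let $p\propto e^{-U}$ be the one-particle equilibrium density, $F$ its distribution function, and $Q=F^{-1}$. The operator $-\mathcal L=-p^{-1}\partial_x p\,\partial_x$ has eigenvalues $0=\lambda_0<\lambda_1<\cdots$ and eigenfunctions $\phi_n$, orthonormal with weight $p$. The function $\phi_1$ is monotone, and we take it positive on the left. Then

$$\Phi(u)\equiv\int_0^u\phi_1(Q(u'))\,du'>0\qquad(0<u<1).$$

The relaxation time is $\tau_{\rm rel}=1/\lambda_1$. For Eq. (1) it equals $\pi^2/(4\arctan^2\!\sqrt\varepsilon)$ [15,16].

The position $x_i(t)$ of the $i$-th particle is the $i$-th smallest of $N$ independent stationary diffusions $X_j(t)$ [6]. If $n_t(u)$ counts the indices $j$ with $F(X_j(t))\le u$, then

$$
x_i(t)=\pi-\int_0^1\mathbf 1\{n_t(u)\ge i\}\,Q'(u)\,du.\tag{2}
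$$

The count $n_t(u)$ is binomial. We put $B(u)=\Pr[n_t(u)\ge i]$. Thus $F(x_i)$ has density $B'(u)\propto u^{i-1}(1-u)^{N-i}$, mean $\alpha\equiv i/(N+1)$ and variance $\alpha(1-\alpha)/(N+2)$.

Let $\sigma^2$ be the variance of $x_i$. Expanding in products of the $\phi_n$ gives the normalized autocorrelation function

$$
C_i(t)=\frac{\langle x_i(t)x_i(0)\rangle-\langle x_i\rangle^2}{\sigma^2}=\sum_{j\ge1}a_je^{-\Lambda_jt}.\tag{3}
$$

We list only the distinct rates $\lambda_1\le\Lambda_1<\Lambda_2<\cdots$ that have $a_j>0$. We have $\sum_ja_j=1$. Since $|\nabla x_i|=1$ almost everywhere, also $\sum_ja_j\Lambda_j=\sigma^{-2}$.

As in Refs. [3,15], the memory kernel is defined by

$$
\dot C_i(t)=-\int_0^tK(t')\,C_i(t-t')\,dt'.\tag{4}
$$

We measure the duration and the strength of memory by

$$
\frac1{\tau_{\rm mem}}=-\lim_{t\to\infty}\frac{\ln|K(t)|}{t},\qquad \Delta=1-\frac{T_c}{\tau_{\rm rel}},\qquad T_c=\int_0^\infty C_i(t)\,dt.\tag{5}
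$$

The ratio $T_c/\tau_{\rm rel}$ is the indicator of multi-scale relaxation used in Ref. [15]. Because $0\le C_i(t)\le e^{-\lambda_1t}$, the strength $\Delta$ is the area between these two curves in units of $\tau_{\rm rel}$. It vanishes only if $K(t)=\lambda_1\delta(t)$.

Two elementary facts will be used repeatedly. First, suppose two observables differ in root mean square by a fraction $\delta\le\frac12$ of the standard deviation of one of them. Their standardized versions then differ by at most $2\delta$, and their normalized correlations by at most $4\delta$. For observables of the same reversible process with gap $\lambda_1$, the two autocorrelations satisfy

$$
|C(t)-\bar C(t)|\le4\delta\,e^{-\lambda_1t}.\tag{6}
$$

Second, for a one-particle observable $f$ with zero mean, inverting $\mathcal L$ by quadrature gives

$$
\int_0^\infty\langle f\,e^{t\mathcal L}f\rangle\,dt=\int_0^1\Big[\int_0^uf(Q(u'))\,du'\Big]^2Q'(u)^2\,du.\tag{7}
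$$

## III. Duration of memory

Let $N\ge2$. Assume either that $i\in\{1,N\}$ and $U$ is arbitrary, or that $i$ is arbitrary and $U$ is even and non-decreasing on $[-\pi,0]$. We show that

$$
\begin{aligned}
\tfrac12\tau_{\rm rel}&<\tau_{\rm mem}<\tau_{\rm rel}&&\text{if }2i\ne N+1,\\
\tfrac13\tau_{\rm rel}&<\tau_{\rm mem}<\tau_{\rm rel}&&\text{if }2i=N+1.
\end{aligned}\tag{8}
$$

We first recall the structure of the kernel. The Laplace transform $\tilde C_i(s)=\sum_ja_j/(s+\Lambda_j)$ is a Stieltjes function. Its reciprocal therefore has the form $c_0+c_1s+\int s(s+\mu)^{-1}\varrho(d\mu)$, with a positive measure $\varrho$ on $(0,\infty)$ [17].

Since $\tilde C_i$ is meromorphic, $\varrho$ consists of atoms at the points $\mu_j$ where $\tilde C_i(-\mu_j)=0$. The function $\tilde C_i$ is strictly monotone between its poles, so there is exactly one $\mu_j$ in each interval $(\Lambda_j,\Lambda_{j+1})$ and none elsewhere. Equation (4) gives $\tilde K=1/\tilde C_i-s$, which tends to $\sigma^{-2}$ as $s\to\infty$. Hence

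$$
K(t)=\sigma^{-2}\delta(t)-\sum_jb_je^{-\mu_jt},\qquad b_j>0,\quad\Lambda_j<\mu_j<\Lambda_{j+1}.\tag{9}
$$

In particular $\tau_{\rm mem}=1/\mu_1$. It remains to find which slow modes have nonzero weight.

Define $E_k$ by $\prod_j[1+z\phi_1(X_j)]=\sum_kz^kE_k$. Each $E_k$ is a many-body eigenfunction with rate $k\lambda_1$. For small $z$, weighting by this product keeps the $X_j$ independent and changes the success probability of $n_t(u)$ from $u$ to $u+z\Phi(u)$. Averaging Eq. (2) and comparing powers of $z$ gives

$$
\langle x_iE_k\rangle=-\frac{J_k}{k!},\qquad J_k=\int_0^1B^{(k)}(u)\,\Phi(u)^kQ'(u)\,du\qquad(1\le k\le N).\tag{10}
$$

Since $J_1>0$, we always have $\Lambda_1=\lambda_1$. For $i=1$ or $i=N$ the function $B''$ has a fixed sign. Then $J_2\ne0$ and $\Lambda_2\le2\lambda_1$, whatever the potential.

Now let $U$ be even and non-decreasing on $[-\pi,0]$. The weight $\Phi^kQ'$ is symmetric about $u=\frac12$, vanishes at $u=0$, and increases strictly on $(0,\frac12)$. Integration by parts gives

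$$
J_k=\int_0^{1/2}\big[B^{(k-1)}(1-u)-B^{(k-1)}(u)\big]\,d(\Phi^kQ')(u).\tag{11}
$$

We have $B'(1-u)/B'(u)=[u/(1-u)]^{N+1-2i}$. For $k=2$ the bracket therefore has a fixed nonzero sign unless $2i=N+1$, and again $\Lambda_2\le2\lambda_1$. For the central particle and $k=3$ the bracket is $-2B''(u)<0$, so $\Lambda_2\le3\lambda_1$. With Eq. (9) this proves Eq. (8).

For the square barrier, $\frac\pi4\sqrt\varepsilon\le\arctan\sqrt\varepsilon\le\sqrt\varepsilon$ yields the Arrhenius law

$$
\frac{\pi^2}{12}e^{U_b}<\tau_{\rm mem}<4e^{U_b}\qquad\text{for all }N\ge2,\ 1\le i\le N,\ U_b\ge0.\tag{12}
$$

An isolated particle behaves differently. Only odd modes contribute, so $\Lambda_2\ge\lambda_3\ge9/4$. Moreover $\sigma^2\ge\pi^2/3$. The condition $\tilde C_1(-\mu_1)=0$ implies $a_1/(\mu_1-\Lambda_1)\le(1-a_1)/(\Lambda_2-\mu_1)$. Hence $\mu_1\ge a_1\Lambda_2\ge\Lambda_2-\sigma^{-2}$, and $\tau_{\rm mem}<0.52$ for every $U_b$. A single background particle thus changes the memory time from bounded to exponentially large.

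## IV. Linear correlations in a long file

We return to an arbitrary potential, with $N\ge2$, and put $m=N\alpha(1-\alpha)$. The correlations will be expressed through one dynamic and one static function,

$$
r(t)=\frac{\Pr[F(X(0))\le\alpha,\ F(X(t))\le\alpha]-\alpha^2}{\alpha(1-\alpha)},\qquad g(z)=Q\Big(\alpha+\frac{z\sqrt m}{N}\Big).\tag{13}
$$

Here $Q$ is continued by constants outside $[0,1]$. The function $r$ is a normalized one-particle autocorrelation, so $0\le r(t)\le e^{-\lambda_1t}$.

Let $Z_t$ be the centered stationary Gaussian process with covariance $r$. For standard Gaussians $Z,Z'$ with correlation $\rho$, define

$$
H(\rho)=\frac{{\rm Cov}[g(Z),g(Z')]}{{\rm Var}\,g(Z)}.\tag{14}
$$

By the Hermite expansion, $H$ is a convex combination of the powers $\rho^k$ with $k\ge1$. On $[0,1]$ it is therefore increasing, and $H(\rho)\le\rho$.

The small parameter is

$$
\xi=(\ell^5/m)^{1/8},\qquad \ell=\ln(2\pi N\sup p).\tag{15}
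$$

Our main estimate is the following. *For every $d$ there are constants $c_d,A_d>0$, independent of $U$, $N$ and $i$, with this property. If $\xi\le c_d$, then for any times $t_1,\dots,t_d$ the file and the Gaussian process can be constructed on one probability space so that*

$$
\big\langle[x_i(t_j)-g(Z_{t_j})]^2\big\rangle\le A_d\,\xi^2\,{\rm Var}\,g(Z),\qquad j=1,\dots,d.\tag{16}
$$

The proof is in Appendix B. It combines Bahadur's linearization of a quantile [18] and Zaitsev's Gaussian coupling [19,20] with an inequality valid for every monotone $g$. That inequality removes the need for a bound on the slope of $Q$, which diverges as the barrier grows.

From now on $A$ and $c$ denote positive numerical constants that may change between lines. Taking $d=2$ gives

$$
\sup_{t\ge0}\big|C_i(t)-H(r(t))\big|\le A\xi.\tag{17}
$$

No smallness condition is needed here, since both terms lie in $[0,1]$. Both are also bounded by $e^{-\lambda_1t}$. Integrating the smaller of the two bounds gives, for $\xi\le1$,

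$$
\Big|\frac{T_c}{\tau_{\rm rel}}-\lambda_1\int_0^\infty H(r(t))\,dt\Big|\le A\xi\ln(e/\xi).\tag{18}
$$

The error involves only the *largest* value of the equilibrium density. For the square barrier $\ell\le\ln2N$ at every $U_b$. Equations (17) and (18) then apply to all tags with $\min(i,N+1-i)\gg\ln^5N$, however high the barrier.

The Gaussian theories [10–12] correspond to linearizing $g$, which gives $H(\rho)=\rho$. Equation (17) shows that the potential also creates memory in a second way, through the static nonlinearity of $g$.

## V. Strength of memory

We first take the square barrier and a tag near the edge. Appendix C shows that as $\alpha\to0$, uniformly in $U_b\ge0$,

$$
\frac{T_c}{\tau_{\rm rel}}=\alpha\,h(U_b)\Big[1+O\Big(\alpha\ln\frac1\alpha+\frac{\ln^3N}{N}\Big)\Big],\qquad h=\frac{3+7\varepsilon+6\varepsilon^2}{3\varepsilon}\arctan^2\!\sqrt\varepsilon.\tag{19}
$$

This includes $i=1$ and, by reflection, all tags left out by Eq. (18). The function $h$ decreases strictly from $\pi^2/3$ to $1$ as $U_b$ grows (Appendix A). Of any two given barriers, the higher one therefore produces the larger $\Delta$ at the edge of a sufficiently long file. This confirms the trend reported in Ref. [15].

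We now tag the central particle, with $N$ odd and $\alpha=\frac12$. Let $\chi_w(z)=\max(-w,\min(z,w))$. Since $Q$ is piecewise linear,

$$
g\propto\chi_w+\varepsilon(\chi_{\sqrt N}-\chi_w),\qquad w=\frac{\sqrt N}{1+e^{U_b}}.\tag{20}
$$

The first term has Gaussian root mean square at least $c\min(1,w)$. The second is bounded in modulus by $\varepsilon(|z|-w)_+$, whose root mean square is at most $A\varepsilon\min(1,1/w)$. Their ratio is $O(\varepsilon/w)=O(N^{-1/2})$.

Let $H_w$ be defined by Eq. (14) with $g=\chi_w$. Equation (6), applied to the Ornstein–Uhlenbeck process, gives $|H(\rho)-H_w(\rho)|\le A\rho/\sqrt N$. Thus Eqs. (17) and (18) hold with $H_w$ in place of $H$.

Define

$$
\theta(U_b)=\lambda_1\int_0^\infty r\,dt=\frac{3+\varepsilon}{3\varepsilon}\arctan^2\!\sqrt\varepsilon,\qquad \Theta(w)=\int_0^1H_w(\rho)\frac{d\rho}{\rho},\tag{21}
$$

where the first integral is evaluated in Appendix A. Then, uniformly in $U_b\ge0$,

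$$
\boxed{\ \frac{T_c}{\tau_{\rm rel}}=\theta(U_b)\,\Theta\Big(\frac{\sqrt N}{1+e^{U_b}}\Big)+O\big(N^{-1/8}\ln^2N\big).\ }\tag{22}
$$

To prove this we estimate $I=\lambda_1\int_0^\infty H_w(r)\,dt$ in two ways. Let $q$ be the weight of $e^{-\lambda_1t}$ in $r$. Appendix A gives $\lambda_1/\lambda_2\le\frac14$ and $\theta\ge1-\varepsilon/3$. Since $\theta\le q+(1-q)/4$, it follows that $1-q\le\varepsilon/2$, and so

$$
(1-\varepsilon/2)\,e^{-\lambda_1t}\le r(t)\le e^{-\lambda_1t}.\tag{23}
$$

Because $H_w$ is increasing and $H_w(\rho)\le\rho$, we get $\Theta-\varepsilon/2\le I\le\Theta$. Hence $I=\theta\Theta+O(\varepsilon)$.

On the other hand, $\chi_w(Z)-Z$ has root mean square $O(1/w)$. So $H_w(\rho)=\rho[1+O(1/w)]$, and $I=\theta\Theta+O(1/w)$. Since $\min(\varepsilon,1/w)=O(N^{-1/4})$, Eq. (22) follows from Eq. (18).

The two factors in Eq. (22) compete. As $U_b$ grows, $\theta$ increases strictly from $\pi^2/12$ to $1$ (Appendix A). At the same time $w$ decreases, and $\Theta$ decreases strictly with it (Appendix D). One has $\Theta(\infty)=1$. As $w\to0$, $\chi_w/w$ tends to the sign function, and $H_w(\rho)$ tends to $\frac2\pi\arcsin\rho$, the classical correlation of clipped Gaussian noise [21]. Therefore

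$$\Theta(0)=\frac2\pi\int_0^1\frac{\arcsin\rho}{\rho}\,d\rho=\ln2.$$

Equations (17), (22) and (23) give the following limits as $N\to\infty$. The first row is the known case of a flat box [10].

| Barrier | $C_i(t)$ | $T_c/\tau_{\rm rel}$ | $\Delta$ |
|---|---|---|---|
| $U_b=0$ | $\frac{8}{\pi^2}\sum_{n\ \rm odd}n^{-2}e^{-n^2t/\tau_{\rm rel}}$ | $\pi^2/12$ | $\approx0.18$ |
| $1\ll e^{U_b}\ll\sqrt N$ | $e^{-t/\tau_{\rm rel}}$ | $1$ | $0$ |
| $e^{U_b}\gg\sqrt N$ | $\frac2\pi\arcsin e^{-t/\tau_{\rm rel}}$ | $\ln2$ | $\approx0.31$ |

Comparing $U_b=0$, $\frac14\ln N$ and $\ln N$ shows that *at every sufficiently large fixed odd $N$, the strength of memory of the central particle is non-monotonic in the barrier height.*

The loss and return of memory are also visible in the process itself. In the intermediate regime, Eqs. (16) and (23) show that all finite-dimensional distributions of $x_i(t\tau_{\rm rel})/\sigma$ converge to those of the Ornstein–Uhlenbeck process, which is Markovian. In the last regime $x_i(t\tau_{\rm rel})$ converges in the same sense to $\pi/2$ times the sign of that process. This limit is not Markovian, since a stationary two-state Markov process has an exponential autocorrelation.

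The kernel shows the same transition. By dominated convergence of the Laplace transforms, for $s>0$,

$$
\tau_{\rm rel}\tilde K\Big(\frac{s}{\tau_{\rm rel}}\Big)\to
\begin{cases}1,&1\ll e^{U_b}\ll\sqrt N,\\[4pt] \dfrac{s\,G(s)}{1-G(s)},&e^{U_b}\gg\sqrt N,\end{cases}
\qquad G(s)=\frac{\Gamma(\frac{s+1}2)}{\sqrt\pi\,\Gamma(\frac s2+1)}.\tag{24}
$$

Here we used $\frac2\pi\int_0^1\rho^{s-1}\arcsin\rho\,d\rho=[1-G(s)]/s$, which follows by integration by parts. The first limit is an instantaneous kernel. The second grows as $\sqrt{2s/\pi}$ at large $s$. There is no conflict with Eq. (8): in the Markovian regime the slow tail of $K$ is still present, but its weight vanishes.

The threshold does not rely on the square shape. Let $V$ be even and twice continuously differentiable, strictly decreasing on $[0,b]$ and strictly increasing on $[b,\pi]$, where $0<b<\pi$. Assume $V(0)=1$, $V(b)=0$ and $V''(b)>0$, and set $U=U_bV$ with $U_b=\beta\ln N$. Appendix E shows that for the central particle, uniformly in $t$,

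$$
C_i(t\tau_{\rm rel})\to\begin{cases}e^{-t},&0<\beta<\frac12,\\[2pt] \frac2\pi\arcsin e^{-t},&\beta>\frac12.\end{cases}\tag{25}
$$

## VI. Discussion

A barrier affects the duration and the strength of memory through different mechanisms. The duration is set by modes in which two or three particles relax across the barrier. Equations (10) and (11) show that the tagged particle couples to such a mode, which ties the memory time to the relaxation time.

The strength depends on how much the tagged position reveals about the population imbalance between the wells. This imbalance fluctuates by about $\sqrt N$, while the barrier region holds about $Ne^{-U_b}$ particles. If the second number is much larger, the central particle stays on the barrier and its position records the imbalance linearly. It then inherits the Markovian dynamics of that variable. If the second number is much smaller, the particle is expelled to the majority side and records only the sign. The magnitude becomes a hidden slow variable, and memory returns.

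The bounds of Sec. III hold at every $N\ge2$. The results of Sec. V are asymptotic. We have not optimized the constants or the exponent $1/8$, and we do not determine the smallest $N$ that shows re-entrance. Particles of finite size and the pinned initial conditions of Ref. [15] are natural extensions.

## VII. Appendix

**A. The square barrier.** Write $\varepsilon=\tan^2\psi$ with $0<\psi\le\pi/4$, and $\nu=2\psi/\pi$. The one-particle spectrum is known [15,16]. The odd modes have $\sqrt{\lambda_n}=\nu,\,2-\nu,\,2+\nu,\,4-\nu,\dots$, and the non-constant even modes have $\sqrt{\lambda_n}=1,2,\dots$. In the wells each $\phi_n$ with $n\ge1$ is a cosine with squared amplitude $1+\varepsilon$, $2\varepsilon$ or $2$. Consequently

$$
\lambda_1\le\tfrac14,\quad\lambda_2=1,\quad\lambda_3\ge\tfrac94,\quad\lambda_n\ge\tfrac14(n-1)^2,\quad \phi_n^2\le2\ \text{in the wells}.\tag{26}
$$

The slope $Q'$ equals $\pi(1+\varepsilon)/\varepsilon$ for $|u-\frac12|<\varepsilon/[2(1+\varepsilon)]$, and $\pi(1+\varepsilon)$ elsewhere. Direct integration gives

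$$
\int_0^1(1-u)^2Q'^2du=\frac{\pi^2(3+7\varepsilon+6\varepsilon^2)}{12\varepsilon},\qquad
\int_0^1\min(u,1-u)^2Q'^2du=\frac{\pi^2(3+\varepsilon)}{12\varepsilon}.\tag{27}
$$

The first integral equals $h\tau_{\rm rel}$. The second equals $\theta\tau_{\rm rel}$, by Eq. (7) with $f={\rm sgn}\,x$. In terms of $\psi$,

$$
h=\frac{\psi^2}{3\sin^2\psi}\Big(1+6\varepsilon+\frac2{1+\varepsilon}\Big),\qquad\theta=\frac{\psi^2}{\sin^2\psi}-\frac23\psi^2 .
$$

Both factors of $h$ increase with $\psi$, so $h$ decreases strictly with $U_b$.

The series $\psi^2/\sin^2\psi=1+\psi^2/3+\cdots$ has positive coefficients. Thus $\theta\ge1-\psi^2/3\ge1-\varepsilon/3$, and $\theta$ is convex in $\psi^2$. At $\psi=\pi/4$ one has $d\theta/d\psi=2\pi/3-\pi^2/4<0$. By convexity the derivative is negative throughout, so $\theta$ increases strictly with $U_b$.

**B. Proof of Eq. (16).** We begin with the inequality for monotone functions. Let $g$ be bounded, continuous and non-decreasing. Let $Z$ be standard Gaussian with density $\gamma$. If $R\ge1$ and $0<\zeta\le1/R$, then

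$$
\big\langle[g(Z+\zeta)-g(Z-\zeta)]^2\,\mathbf 1\{|Z|\le R\}\big\rangle\le A\,\zeta R\;{\rm Var}\,g(Z).\tag{28}
$$

To see this, write the left side and the variance as double integrals against $dg(a)\,dg(a')$. Their respective integrands are

$$
\Pr[\,|Z-a|\le\zeta,\ |Z-a'|\le\zeta,\ |Z|\le R\,],\qquad \Pr[Z\le\min(a,a')]\,\Pr[Z>\max(a,a')].
$$

The first vanishes unless $|a|\le2R$ and $|a-a'|\le2/R$. Within distance $3/R$ of such an $a$, the density $\gamma$ varies by a bounded factor. The first integrand is therefore at most $A\zeta\gamma(a)$, and each factor of the second is at least $c\gamma(a)/R$. Since $|a-a'|\le2$, one of these factors is also at least $\Pr[Z>1]$. Comparing the integrands proves Eq. (28).

In the rest of this part, constants may depend on $d$. Put

$$
Y_t=\frac{N[F(x_i(t))-\alpha]}{\sqrt m},\qquad W_t=\frac{N\alpha-n_t(\alpha)}{\sqrt m},
$$

so that $x_i(t)=g(Y_t)$ exactly. Take $R=5\sqrt\ell$ and $\eta=A_0\ell^{3/4}m^{-1/4}$, with a large constant $A_0$. Then $\eta R=5A_0\xi^2$. For sufficiently small $\xi$ we have $m\ge\ell\ge1$, $3\eta R\le1$, $2R\le\sqrt m$ and $\eta\sqrt m\ge2$.

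We first compare $Y_t$ with $W_t$. Consider the grid points $z\in\eta\mathbb Z$ with $|z|\le2R$. There are at most $N\le e^\ell$ of them, and $u_z=\alpha+z\sqrt m/N$ lies in $[0,1]$. Up to sign, $n_t(u_z)-n_t(\alpha)$ is binomial with mean $|z|\sqrt m$. Bernstein's inequality gives

$$
\Pr\Big[\,|n_t(u_z)-n_t(\alpha)-z\sqrt m|>\tfrac12\eta\sqrt m\,\Big]\le2e^{-\eta^2\sqrt m/(24R)}=2e^{-A_0^2\ell/120},
$$

and also $\Pr[|W_t|>R]\le2e^{-R^2/4}$. Note that $|i-N\alpha|<1$. Outside an event of probability $Ae^{-4\ell}$ we thus have $|W_t|\le R$ and, at every grid point,

$$|n_t(u_z)-i-\sqrt m\,(z-W_t)|<\eta\sqrt m.$$

Now $Y_t\le z$ is equivalent to $n_t(u_z)\ge i$. Choosing one grid point in $[W_t+\eta,W_t+2\eta]$ and one in $[W_t-2\eta,W_t-\eta]$ shows that $|Y_t-W_t|\le2\eta$.

Next we use Zaitsev's theorem [19] in the form of Eq. (1.1) of Ref. [20]. A sum of independent centered vectors in $\mathbb R^d$, each of norm at most $M$, can be coupled to a centered Gaussian vector with the same covariance. Their distance exceeds $\eta$ with probability at most $C_1d^2\exp[-C_2\eta/(d^2M)]$, where $C_1,C_2>0$ are universal.

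The vector $(W_{t_1},\dots,W_{t_d})$ is such a sum, with $M=\sqrt{d/m}$ and covariance $r(|t_j-t_k|)$. Moreover $\eta\sqrt m\ge A_0\ell$. For large $A_0$ we conclude that

$$|Y_{t_j}-Z_{t_j}|\le3\eta,\qquad|Z_{t_j}|\le R\qquad(j=1,\dots,d)$$

outside an event of probability $Ae^{-4\ell}$.

Where these inequalities hold, Eq. (28) with $\zeta=3\eta$ bounds the contribution to the mean square error by $A\xi^2\,{\rm Var}\,g(Z)$. The exceptional event contributes at most $Ae^{-4\ell}$, because $|g|\le\pi$.

Finally, $g'\ge\sqrt m/(N\sup p)$ on $[-1,1]$, so ${\rm Var}\,g(Z)\ge ce^{-2\ell}$. Relative to the variance, the exceptional contribution is thus at most $AN^{-2}\le A\xi^2$. This proves Eq. (16).

**C. Proof of Eq. (19).** Put $v=(2i+80\ln N)/N$. For small $\alpha$ we have $v\le\frac14$, so the set $\{F\le v\}$ lies in the left well. Chernoff's bound gives $\Pr[F(x_i)>v]\le e^{-Nv/8}\le N^{-10}$.

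Outside this event, $x_i$ is an affine function of $y=\min(F(x_i),v)$. Furthermore ${\rm Var}\,y=(\alpha/N)[1+O(v)]\ge cN^{-2}$. By Eq. (6), the correlation times of $x_i$ and $y$ differ by $O(N^{-4})\tau_{\rm rel}$, which is negligible.

We use Hoeffding's decomposition [22], $y-\langle y\rangle=\sum_{S\ne\emptyset}y_S$. The term $y_S$ depends on the $X_j$ with $j\in S$ and has zero mean in each of them. Different terms are uncorrelated at all time lags.

Since $y=v-\int_0^v\mathbf 1\{n_t(u)\ge i\}\,du$, the one-particle terms are

$$
y_{\{j\}}=-\frac1N\int_0^vB'(u')\big[\mathbf 1\{F(X_j)\le u'\}-u'\big]\,du'.
$$

For this observable the inner integral in Eq. (7) has modulus

$$\frac1N\int_0^vB'(u')[\min(u,u')-uu']\,du'.$$

This equals $\alpha'(1-u)/N$ for $u\ge v$ and is no larger for $u<v$, where $\alpha'=\int_0^vu'B'(u')\,du'=\alpha+O(N^{-10})$. We sum over $j$, use Eq. (27) and $Q'\le2\pi$ on $[0,v]$, and divide by ${\rm Var}\,y$. The one-particle terms then contribute $\alpha h\tau_{\rm rel}[1+O(v)]$ to the correlation time.

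For the other terms, let $\mathcal V$ be the space of zero-mean one-particle functions that are constant on $\{F>v\}$. Each $y_S$ belongs to $\mathcal V^{\otimes|S|}$. Any $f\in\mathcal V$ can be written as $f_0-\langle f_0\rangle$ with $f_0$ supported on $\{F\le v\}$. The Cauchy–Schwarz inequality and Eq. (26) give

$$\|f\|^2\ge(1-v)\|f_0\|^2,\qquad\langle f\phi_n\rangle^2\le2v\|f_0\|^2\le3v\|f\|^2.$$

The compression of $e^{t\mathcal L}$ to $\mathcal V$ therefore has norm at most

$$\kappa(t)=\min\Big(1,\,3v\sum_{n\ge1}e^{-\lambda_nt}\Big).$$

Norms multiply under tensor products, so all terms with $|S|\ge2$ together contribute at most $\kappa(t)^2$ to the normalized autocorrelation. Equation (26) implies $\sum_{n\ge2}e^{-\lambda_nt}\le At^{-1/2}e^{-t/8}$. Splitting the time integral at $t=v^2$ gives

$$\int_0^\infty\kappa^2dt\le Av^2[\tau_{\rm rel}+\ln(1/v)].$$

Since $h\ge1$ and $\tau_{\rm rel}\ge4$, the total relative error is $O(v+v^2\alpha^{-1}\ln(1/v))$. The bounds $1/(N+1)\le\alpha\le v\le A(\alpha+N^{-1}\ln N)$ now give Eq. (19).

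**D. Monotonicity of $\Theta$.** For standard Gaussians with correlation $\rho$, Price's identity [23] states that $\partial_\rho\langle f(Z)f(Z')\rangle=\langle f'(Z)f'(Z')\rangle$, with derivatives understood as distributions. Put $P_w(\rho)=\Pr[|Z|\le w,|Z'|\le w]$. Applying the identity twice gives, for $0<\rho<1$,

$$
H_w(\rho)=\frac{\int_0^\rho P_w}{\int_0^1P_w},\qquad
\partial_\rho P_w=\frac{w^2}{\pi\sqrt{1-\rho^2}}\int_{1/(1+\rho)}^{1/(1-\rho)}e^{-w^2y}\,dy.
$$

Rescale the square $[-w,w]^2$ to $[-1,1]^2$ and use polar coordinates in which the Gaussian is isotropic. This gives

$$P_w=w^2\int_0^{1/(1-\rho)}\omega(y)e^{-w^2y}dy.$$

Here $\omega(y)>0$ is the fraction of the circle of radius $\sqrt{2y}$ that lies in the transformed square. It does not depend on $w$, and it is non-increasing by convexity.

Up to a positive factor independent of $w$, the derivative $\partial_\rho\ln P_w$ is thus the average of $\mathbf 1\{y>1/(1+\rho)\}/\omega(y)$ with weight $\omega(y)e^{-w^2y}$. The averaged function is non-decreasing and non-constant. The derivative of its average with respect to $w^2$ is minus its covariance with $y$, which is negative.

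For $w'>w$ the ratio $P_{w'}/P_w$ therefore decreases strictly in $\rho$. This implies $H_{w'}(\rho)>H_w(\rho)$, and hence $\Theta(w')>\Theta(w)$.

**E. Proof of Eq. (25).** Here $p(x)=N^{-\beta V(x)+o(1)}$ uniformly in $x$, so $\xi\to0$. By Eq. (17) it suffices to find the limits of $r$ and $H$.

Take an odd trial function that is linear on $[-a,a]$ and constant outside. Since $a>0$ can be arbitrarily small, the variational principle gives $\lambda_1=\int p\,\phi_1'^2\le N^{-\beta+o(1)}$.

Now fix $0<a<b$. On $[a,b]$ we have $|\phi_1(x)-\phi_1(b)|^2\le\lambda_1\int_a^bp^{-1}\to0$. On $[b,\pi]$ the density decreases, so the Cauchy–Schwarz inequality gives $\int_b^\pi p\,[\phi_1-\phi_1(b)]^2\le\pi^2\lambda_1$. The interval $[0,a]$ has vanishing mass, and $|\phi_1|\le|\phi_1(b)|$ there. By oddness and normalization, $\phi_1+{\rm sgn}\,x\to0$ in mean square. The weight of the slowest mode in $r$ thus tends to one, and $r(t\tau_{\rm rel})\to e^{-t}$ uniformly.

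Let $\beta<\frac12$. The mass of $[0,b]$ tends to $\frac14$, and $p\ge p(0)$ on $[-b,b]$. Hence $|2\sqrt N\,p(0)g(z)|\le|z|$ for $|z|\le\sqrt N/3$. The remaining values of $z$ have exponentially small Gaussian weight. At fixed $z$ we have $|g(z)|\le N^{\beta-1/2+o(1)}$, so $U$ varies by $o(1)$ between $0$ and $g(z)$. It follows that $2\sqrt N\,p(0)g(Z)\to Z$ in mean square, and $H(\rho)\to\rho$ uniformly.

Let $\beta>\frac12$. For fixed $0<x\le b$ we have $F(x)-\frac12=N^{-\beta V(x)+o(1)}$. Hence $g(z)\to x_*\,{\rm sgn}\,z$, where $x_*\in(0,b)$ solves $V(x_*)=1/(2\beta)$. By bounded convergence this limit holds in mean square, and $H(\rho)\to\frac2\pi\arcsin\rho$ uniformly. This proves Eq. (25).

## Data availability

All results are analytical, and no data were generated.
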